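\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Gaussian Minkowski problem]{Dimension-free solvability conditions for the Gaussian Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Liu and Xu solved the Gaussian Minkowski problem for measures of mass below $1/\sqrt{2\pi}$, but masses of order $n^{1/4}$ can occur. We determine the attainable mass for every measure, up to logarithmic factors and uniformly in the dimension, in terms of optimal transport from the Gaussian measure. We then show that arbitrarily large masses are attainable exactly when the affine part of the transport map tends to zero. The main tool is a theorem of Benjamini--Kalai--Schramm type: a convex function of a Gaussian vector is superconcentrated if and only if its mean gradient and mean Hessian are small.
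\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, $n\ge2$, and let $Z$ be a random vector with this law. We write $\Ko$ for the class of convex bodies having the origin as an interior point. For a finite measure $\mu\neq0$ on $\Sp$, $|\mu|$ is its mass and $\bar\mu=\mu/|\mu|$. The letters $c,C$ stand for positive absolute constants, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

The first variation of $\gamma_n$ at $K\in\Ko$ is the Gaussian surface area measure
\[
S_{\gamma_n,K}(\eta)=(2\pi)^{-n/2}\int_{\nu_K^{-1}(\eta)}e^{-|x|^2/2}\,d\mathcal H^{n-1}(x),\qquad \eta\subset\Sp,
\]
where $\nu_K$ is the Gauss map. Huang, Xi and Zhao \cite{HXZ} asked the following question.

\medskip
\noindent{\bf The Gaussian Minkowski problem.} Find necessary and sufficient conditions for a finite Borel measure $\mu$ on $\Sp$ to equal $S_{\gamma_n,K}$ for some $K\in\Ko$.
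\medskip

For a measure with density $\varrho$, this is the Monge--Amp\`ere type equation
\[
(2\pi)^{-n/2}e^{-(|\nabla h|^2+h^2)/2}\det(\nabla^2h+hI)=\varrho\quad\text{on }\Sp .
\]
Call $\mu$ \emph{admissible} if it is finite and is not concentrated on a closed hemisphere. Every $S_{\gamma_n,K}$ is admissible. Since the equation has no homogeneity, the real question is how large $|\mu|$ may be. A sufficient condition was found in \cite{HXZ} for even measures, and by Feng, Liu and Xu \cite{FLX} in general. A necessary one is due to Ball.

\begin{thmA}[\cite{HXZ,FLX}]
If $\mu$ is admissible and $|\mu|<1/\sqrt{2\pi}$, then $\mu=S_{\gamma_n,K}$ for some $K\in\Ko$ with $\gamma_n(K)>1/2$.
\end{thmA}

\begin{thmB}[\cite{Ball}]
If $\mu=S_{\gamma_n,K}$, then $|\mu|\le4n^{1/4}$.
\end{thmB}

Nazarov \cite{Naz} showed that the order $n^{1/4}$ is attained; see \cite{Raic,IX} for better constants. Neither theorem takes the shape $\bar\mu$ into account, and they leave the whole range between $1$ and $n^{1/4}$ undecided. Chen, Hu, Liu and Zhao \cite{CHLZ} point out that a condition of a new kind, nonlinear in $\mu$, is required.

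Our first goal is to give such a condition. By the Brenier--McCann theorem \cite{Bre,McC}, there is a unique convex function $\psi=\psi_\mu$ on $\R^n$ such that $\nabla\psi(Z)$ has law $\bar\mu$ and $\E\psi(Z)=0$. Put
\[
\delta(\mu)=\E|\psi(Z)|,\qquad \sigma(\mu)=\big(\E\psi(Z)^2\big)^{1/2}.
\]
These numbers depend only on $\bar\mu$. As $|\nabla\psi|=1$ almost everywhere, $0<\delta\le\sigma\le1$. The attainable mass turns out to be $1/\delta$, up to logarithmic factors.

\begin{theorem}\label{t1}
Let $\mu$ be admissible, $\delta=\delta(\mu)$ and $\sigma=\sigma(\mu)$.

{\rm(i)} If
\[
|\mu|\le\frac{c}{\delta\log(e/\delta)}\qquad\text{or}\qquad|\mu|\le\frac c\sigma,
\]
then there is a unique $K\in\Ko$ with $\gamma_n(K)>1/2$ and $S_{\gamma_n,K}=\mu$.

{\rm(ii)} If $\mu=S_{\gamma_n,K}$ for some $K\in\Ko$, then
\[
|\mu|\le\frac{C\log(e/\delta)}{\delta}.
\]
\end{theorem}

Part (i) contains Theorem A, apart from the value of the constant. We prove it by a variational argument in which the F\"ollmer process takes the place of the isoperimetric inequality. Part (ii) comes from an enlargement lemma for polytopes.

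By Theorem \ref{t1}, large masses are attainable exactly when $\psi$ fluctuates much less than the Poincar\'e inequality allows. This phenomenon is called superconcentration \cite{Cha}, and it is usually hard to detect. Our second goal is to show that two moments detect it. Set
\begin{gather*}
b_\mu=\int_{\Sp}u\,d\bar\mu(u),\qquad A_\mu=\E[\nabla\psi(Z)\otimes Z],\\
\alpha(\mu)=\big(|b_\mu|^2+\|A_\mu\|^2\big)^{1/2}\in(0,1].
\end{gather*}
Thus $\alpha(\mu)$ is the $L^2(\gamma_n)$ norm of the best affine approximation to $\nabla\psi$. For $0<\varepsilon\le1$ let
\[
\omega(\varepsilon)=\frac{\log\ell}{\ell},\qquad\text{where }\ell=\log(e^e/\varepsilon).
\]

\begin{theorem}\label{t2}
Let $\mu$ be admissible and $\alpha=\alpha(\mu)$.

{\rm(i)} If $|\mu|\le c\,\omega(\alpha)^{-1/2}$, then $\mu=S_{\gamma_n,K}$ for some $K\in\Ko$ with $\gamma_n(K)>1/2$.

{\rm(ii)} If $\mu=S_{\gamma_n,K}$ for some $K\in\Ko$, then $|\mu|\le C\alpha^{-1}\log^2(e/\alpha)$.

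Consequently, for admissible measures $\mu_j$ on spheres of arbitrary dimensions, the following are equivalent:

{\rm(a)} for each $t>0$, $t\bar\mu_j$ is a Gaussian surface area measure for all large $j$;

{\rm(b)} $\alpha(\mu_j)\to0$.
\end{theorem}

In Section 4.4 we show that (i) is optimal up to the factor $\sqrt{\log\ell}$, and (ii) up to the logarithms. We also derive an explicit criterion for discrete measures. Part (i) rests on the following theorem about arbitrary convex functions.

\begin{theorem}\label{t3}
Let $f:\R^n\to\R$ be convex, of polynomial growth, with $\E|\nabla f(Z)|^2\le1$. If $\|\E\nabla^2f(Z)\|\le\varepsilon$, where $0<\varepsilon\le1$, then
\[
\Var f(Z)\le|\E\nabla f(Z)|^2+C\,\omega(\varepsilon).
\]
\end{theorem}

Every function satisfies $\Var f\ge|\E\nabla f|^2+\frac12\|\E\nabla^2f\|^2$, so Theorem \ref{t3} characterizes superconcentration for convex functions. Without convexity it fails, as the third Hermite polynomial shows.

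The closest results we know are the theorem of Benjamini, Kalai and Schramm \cite{BKS} and Talagrand's $L^1$--$L^2$ inequality \cite{Tal}, together with its Gaussian form \cite{CL}. The latter needs a basis in which the partial derivatives have much smaller $L^1$ norm than $L^2$ norm. Tikhomirov \cite{Tik} used it for unconditional norms. Theorem \ref{t3} involves no basis. It fits the analogy of De, Nadimpalli and Servedio \cite{DNS}, in which the second Hermite coefficients of a convex set play the part of influences. Indeed, it leads to a Benjamini--Kalai--Schramm theorem for convex sets (Corollary \ref{sets}).

To prove Theorem \ref{t3} we bound each Hermite coefficient of $f$ by contracting its indices with Gaussian vectors, one at a time and in an adaptive order. Two ideas from other fields suggested this procedure. One is the maximum adjacency ordering used to find minimum cuts \cite{NI,Que}. The other is monogamy of entanglement, in an operator form akin to \cite{LKH}.

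We do not identify the exact threshold for the mass. We also do not know the best logarithmic factors in Theorem \ref{t1}, or whether $\log\ell$ can be removed from $\omega$. Other aspects of the Gaussian Minkowski problem and its variants are studied in \cite{Liv,Liu,FHX,KL,IM}.

Section 2 collects background material. Theorem \ref{t1} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{t3} and \ref{t2}, followed by examples.

\section{\bf Preliminaries}

\subsection{\bf Convex bodies and Gaussian surface area measure}

Let $h_K$ be the support function of $K$, and let $[g]=\{x:\langle x,u\rangle\le g(u)\text{ for all }u\in\Sp\}$. We use three facts from \cite{HXZ}. First, for $K\in\Ko$ and $g\in C(\Sp)$,
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}\gamma_n([h_K+tg])=\int g\,dS_{\gamma_n,K}.
\end{equation}
Second, $S_{\gamma_n,K}$ is weakly continuous on $\Ko$. Third, a body in $\Ko$ with $\gamma_n(K)\ge1/2$ is determined, among such bodies, by $S_{\gamma_n,K}$.

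For a convex body $L$, the function $t\mapsto\log\gamma_n((1-t)K+tL)$ is concave. Hence \eqref{var} gives
\begin{equation}\label{mink}
\int(h_L-h_K)\,dS_{\gamma_n,K}\ge\gamma_n(K)\log\frac{\gamma_n(L)}{\gamma_n(K)}\ge\log\gamma_n(L).
\end{equation}

Let $\Phi$ be the normal distribution function. By the Gaussian isoperimetric inequality, $\gamma_n(L)=\Phi(z)$ implies $\Pp(\dist(Z,L)\le r)\ge\Phi(z+r)$. It follows that if $\gamma_n(L)=1-\theta\ge1/2$, then
\begin{equation}\label{iso}
|S_{\gamma_n,L}|\ge\theta/2,\qquad \E\dist(Z,L)\le2\theta .
\end{equation}

If $\mu$ is admissible, then $c_\mu=\min_{v\in\Sp}\int\langle v,u\rangle_+\,d\mu(u)>0$. For a closed convex set $L$ and $x_0\in L$ we therefore have
\begin{equation}\label{coer}
\int h_L\,d\mu\ge\int\langle x_0,u\rangle\,d\mu(u)+c_\mu\sup_{x\in L}|x-x_0| .
\end{equation}

\subsection{\bf Gaussian analysis and optimal transport}

For $f$ of polynomial growth, $\E\nabla^mf$ denotes the $m$-th derivative at $0$ of $y\mapsto\E f(y+Z)$. With $q_m(f)=\|\E\nabla^mf\|^2/m!$, the Hermite expansion gives
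\begin{equation}\label{herm}
\Var f=\sum_{m\ge1}q_m,\quad \E|\nabla f|^2=\sum_{m\ge1}mq_m,\quad\E\|\nabla^2f\|^2=\sum_{m\ge1}m(m-1)q_m,
\end{equation}
whenever the derivatives lie in $L^2(\gamma_n)$. Integration by parts shows that
\[
b_\mu=\E\nabla\psi=\E[\psi(Z)Z],\qquad A_\mu=\E\nabla^2\psi=\E[\psi(Z)(Z\otimes Z-I)].
\]

Let $w(\mu)=\E\langle\nabla\psi(Z),Z\rangle=\tr A_\mu$. This is the maximum of $\E\langle U,Z\rangle$ over all couplings with $U\sim\bar\mu$. So $2w(\mu)=n+1-W_2^2(\bar\mu,\gamma_n)$, where $W_2$ is the Wasserstein distance, and $w$ is weakly continuous. The same functional appears in the theory of moment measures \cite{San}.

\begin{lemma}\label{level}
Let $\mu$ be admissible and suppose that $L_t=\{\psi\le t\}$ is not empty. Then $L_t$ is compact and $\int h_{L_t}\,d\bar\mu\le w(\mu)+t$.
\end{lemma}

\begin{proof}
We have $h_{L_t}\le\psi^*+t$, where $\psi^*$ is the Legendre transform, and $\psi^*(\nabla\psi(Z))=\langle\nabla\psi(Z),Z\rangle-\psi(Z)$. Taking expectations gives the inequality. Compactness follows from \eqref{coer}.
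\end{proof}

\begin{lemma}\label{trunc}
If a random variable $\xi$, arbitrarily dependent on $Z$, satisfies $\E e^{|\xi|/8}\le4$, then $\E|\psi(Z)\xi|\le C\delta\log(e/\delta)$.
\end{lemma}

\begin{proof}
Since $\sigma\le1$, for every $s\ge0$ we have
\[
\E|\psi(Z)\xi|\le s\delta+\big(\E(|\xi|-s)_+^2\big)^{1/2}\le s\delta+Ce^{-s/16}.
\]
Take $s=16\log(1/\delta)$.
\end{proof}

Finally, we need the noncommutative Khintchine inequality; see \cite[Theorem 3.2]{vH}. For symmetric matrices $H_l$, independent standard Gaussians $g_l$ and an integer $p\ge1$, it states that $\E\tr(\sum g_lH_l)^{2p}\le(2p-1)^p\tr(\sum H_l^2)^p$. Let $Y=\sum g_lY_l$ be a rectangular matrix such that $\sum Y_lY_l^*$ and $\sum Y_l^*Y_l$ have operator norm at most $\kappa^2$. Choosing $H_l=\left(\begin{smallmatrix}0&Y_l\\Y_l^*&0\end{smallmatrix}\right)$, we get
\begin{equation}\label{nck}
\E\tr(YY^*)^p\le(2p)^p\kappa^{2p-2}\sum_l\|Y_l\|^2 .
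\end{equation}

\section{\bf Solvability in terms of the transport potential}

\subsection{\bf Existence of solutions}

Fix an admissible $\mu$ and put $\eta=\min\{\sigma,\delta\log(e/\delta)\}$. Note that $\eta\ge\delta$. The next lemma shows that the bound in Lemma \ref{level} is nearly the best possible.

\begin{lemma}\label{lower}
Every convex body $K$ with $\gamma_n(K)\ge1/2$ satisfies
\[
\int h_K\,d\bar\mu\ge w(\mu)-C\eta .
\]
\end{lemma}

\begin{proof}
Let $D=-\log\gamma_n(K)\le\log2$ and $G(s,x)=\Pp(x+\sqrt{1-s}\,Z\in K)$. The F\"ollmer process \cite{Fol,Leh} is given by
\[
X_s=B_s+\int_0^sv_r\,dr,\qquad v_s=\nabla\log G(s,X_s),
\]
where $B$ is a Brownian motion. The law of $X_1$ is $\gamma_n$ conditioned on $K$, and $\E\int_0^1|v_s|^2ds=2D$. Put $M_s=\int_0^s\langle v_r,dB_r\rangle$.

The vector $U=\nabla\psi(B_1)$ has law $\bar\mu$, and $h_K(U)\ge\langle U,X_1\rangle$. Moreover $\psi(B_1)=\int_0^1\langle\E[U|\mathcal F_s],dB_s\rangle$. By the It\^o isometry,
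\begin{equation}\label{fol}
\int h_K\,d\bar\mu\ge w(\mu)+\E\int_0^1\langle U,v_s\rangle\,ds=w(\mu)+\E[\psi(B_1)M_1].
\end{equation}
The last term is at least $-\sigma\sqrt{2D}$.

To bound it in terms of $\delta$, note that $\log G(s,X_s)=-D+M_s+\frac12\langle M\rangle_s$ by It\^o's formula. The left side tends to $0$ as $s\to1$, because $X_1$ lies in the interior of $K$ almost surely. Hence $M_1=D-\frac12\langle M\rangle_1$. The process $\exp(-\frac12M_s-\frac18\langle M\rangle_s)$ is a supermartingale, so $\E e^{\langle M\rangle_1/8}\le e^{D/2}\le2$. Since $\E\psi(B_1)=0$, Lemma \ref{trunc} yields
\[
\E[\psi(B_1)M_1]=-\tfrac12\E[\psi(B_1)\langle M\rangle_1]\ge-C\delta\log(e/\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{exist}
If $|\mu|\le c/\eta$, then $\mu=S_{\gamma_n,K}$ for some $K\in\Ko$ with $\gamma_n(K)>1/2$.
\end{proposition}

\begin{proof}
We maximize $\mathcal J(K)=\gamma_n(K)-\int h_K\,d\mu$ over the convex bodies with $\gamma_n(K)\ge1/2$. All of them contain the origin, so a maximizing sequence is bounded by \eqref{coer}. Blaschke's selection theorem provides a maximizer $K$.

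By Markov's inequality, $L=L_{4\delta}$ satisfies $\gamma_n(L)\ge3/4$. If $\gamma_n(K)=1/2$, then Lemmas \ref{level} and \ref{lower} give
\[
\mathcal J(L)-\mathcal J(K)\ge\tfrac14-|\mu|(4\delta+C\eta),
\]
which is positive when $c$ is small. So $\gamma_n(K)>1/2$, and in particular $K\in\Ko$.

For $g\in C(\Sp)$ and small $|t|$, the body $K_t=[h_K+tg]$ is a competitor and $h_{K_t}\le h_K+tg$. Therefore
\[
\gamma_n(K_t)-\int(h_K+tg)\,d\mu\le\mathcal J(K_t)\le\mathcal J(K),
\]
with equality at $t=0$. By \eqref{var}, $\int g\,dS_{\gamma_n,K}=\int g\,d\mu$.
\end{proof}

\subsection{\bf A priori estimate}

A body of large Gaussian perimeter can be enlarged to almost full measure at a small cost. This has the following consequence.

\begin{lemma}\label{enl}
Let $K\in\Ko$, $\mu=S_{\gamma_n,K}$ and $\tau=|\mu|>2$. Then
\[
w(\mu)\le\int h_K\,d\bar\mu+\frac{4\log\tau+2}{\tau}.
\]
\end{lemma}

\begin{proof}
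Both sides are continuous in $K$, so we may assume that $K$ is a polytope. Let $u_1,\dots,u_N$ be its facet normals, $\mu_i=\mu(\{u_i\})>0$ and $y_i^0=h_K(u_i)$. For $y\in(0,\infty)^N$ put
\[
Q(y)=\{x:\langle x,u_i\rangle\le y_i\text{ for all }i\},\qquad\Gamma(y)=\gamma_n(Q(y)).
\]
The function $\Gamma$ is $C^1$. Its partial derivative $s_i(y)$ is the integral of the Gaussian density over $Q(y)\cap\{\langle x,u_i\rangle=y_i\}$. By Pr\'ekopa's theorem, each $s_i$ is a log-concave function of $y$.

Let $y$ minimize $\sum\mu_iy_i$ subject to $y\ge y^0$ and $\Gamma(y)\ge1-1/\tau$. We claim that
\begin{equation}\label{cost}
\sum_i\mu_i(y_i-y_i^0)\le4\log\tau .
\end{equation}
We may assume $y\ne y^0$, and then $\Gamma(y)=1-1/\tau$. Let $\lambda=\max_is_i(y)/\mu_i$, attained at the index $j$. By \eqref{iso}, $\lambda\tau\ge\sum s_i(y)\ge1/(2\tau)$, so $\lambda\ge\tau^{-3}$.

If $y_i>y_i^0$, then $s_i(y)=\lambda\mu_i$. Otherwise, for $\kappa<1$ close to $1$, a small move in the direction $-e_i/\mu_i+\kappa e_j/\mu_j$ would increase $\Gamma$ and decrease the cost. For these indices $i$, log-concavity gives $s_i((1-t)y^0+ty)\ge\mu_i\lambda^t$. Consequently
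\[
1\ge\Gamma(y)-\Gamma(y^0)\ge\sum_i\mu_i(y_i-y_i^0)\int_0^1\tau^{-3t}dt\ge\frac{\sum_i\mu_i(y_i-y_i^0)}{4\log\tau},
\]
which is \eqref{cost}.

For $U=\nabla\psi(Z)$ we have $\langle U,Z\rangle\le h_{Q(y)}(U)+\dist(Z,Q(y))$. Take expectations, and use $h_{Q(y)}(u_i)\le y_i$, \eqref{cost} and \eqref{iso}.
\end{proof}

\subsection{\bf Proof of Theorem \ref{t1}}

Existence in (i) is Proposition \ref{exist}, and uniqueness was recalled in Section 2.1.

For (ii) we may assume $\tau=|\mu|>2$. If $\gamma_n(L_t)>0$, then \eqref{mink}, Lemma \ref{level} and Lemma \ref{enl} show that
\[
\log\Pp(\psi(Z)\le t)\le\int(h_{L_t}-h_K)\,d\mu\le\tau t+4\log\tau+2 .
\]
Because $\psi(Z)$ has mean zero,
\begin{equation}\label{delta}
\delta=2\int_{-\infty}^0\Pp(\psi(Z)\le t)\,dt\le\frac{8\log\tau+6}{\tau}\le\frac{17\log\tau}{\tau}.
\end{equation}
In particular $\delta\le34/\sqrt\tau$, so $\log\tau\le2\log(34/\delta)$. Inserting this in \eqref{delta} gives (ii).\hfill$\square$

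\section{\bf Solvability in terms of two moments}

\subsection{\bf Decomposition of tensors}

In this subsection $V=\bigoplus_{a\ge0}V_a$ is an orthogonal decomposition of a subspace of $\R^n$. We denote by $P_a$ the projection onto $V_a$, put $n_a=\dim V_a$, and assume that
\begin{equation}\label{dims}
\sum_a2^{-a}n_a\le2 .
\end{equation}

The slots of a tensor $T\in V^{\otimes(r+1)}$ are numbered $0,1,\dots,r$. For a set $J$ of slots, $T_J$ is the matrix whose rows are indexed by the slots in $J$ and whose columns are indexed by the others. Let $P_a^iT$ be the result of applying $P_a$ in slot $i$. For $i\ge1$ define the norms
\[
|T|_i=\max_a2^{a/2}\big\|(P_a^iT)_{\{i\}}\big\|_{\op},\qquad
|T|_{i0}=\max_a2^{a/2}\big\|(P_a^iT)_{\{i,0\}}\big\|_{\op}.
\]
Applying a linear contraction to the slots other than $i$ does not increase $|T|_i$. Also $\|T\|^2\le2|T|_i^2$, by \eqref{dims}.

The first lemma expresses monogamy. After a suitable splitting, slot $0$ is strongly tied to at most one other slot in each piece.

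\begin{lemma}\label{split}
Suppose that $|T|_i\le1$ for $1\le i\le r$. Then $T=T^1+\dots+T^r$, where
\[
|T^j|_i\le r+1,\qquad|T^j|_{i0}\le r+1\qquad(1\le i\le r,\ i\ne j).
\]
\end{lemma}

\begin{proof}
Let $R$ be a tensor with $|R|_i\le1$ for all $i\ge1$, and fix $j\ge1$. Put $Y_a=2^{a/2}(P_a^jR)_{\{j,0\}}$, and let $\Pi_a$ be the spectral projection of $Y_aY_a^*$ for the interval $(1,\infty)$. Its range lies in $V_a\otimes V$. So $\Pi=\sum_a\Pi_a$ is an orthogonal projection acting on the slots $j$ and $0$. We claim that
\begin{align}
&|(I-\Pi)R|_{j0}\le1,\qquad |(I-\Pi)R|_i\le1\quad(i\ge1),\label{s1}\\
&|\Pi R|_i\le1,\qquad|\Pi R|_{i0}\le1\quad(i\ge1,\ i\ne j).\label{s2}
\end{align}

The bounds on $|\cdot|_i$ for $i\ne j$ hold because $\Pi$ does not act on slot $i$. The first bound in \eqref{s1} says that $\|(I-\Pi_a)Y_a\|_{\op}\le1$, which is clear.

Let $\tr_0$ be the partial trace over slot $0$; it preserves the order of symmetric matrices. The assumption $|R|_j\le1$ means that $\tr_0(Y_aY_a^*)\le P_a$ for all $a$. Both $(I-\Pi_a)Y_aY_a^*(I-\Pi_a)$ and $\Pi_a$ are at most $Y_aY_a^*$. The first fact gives $|(I-\Pi)R|_j\le1$, and the second gives
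\[
\tr_0\Pi\le I .
\]

It remains to bound $|\Pi R|_{i0}$. Let $(e_l)$ be an orthonormal basis of $V$, and take $\phi=\sum_l\phi_l\otimes e_l$ with $\phi_l\in V_a$. Let $z_l$ be the contraction of $R$ with $\phi_l$ in slot $i$, so that $\|z_l\|\le2^{-a/2}|\phi_l|$. The contraction of $\Pi R$ with $\phi$ in the slots $i,0$ equals $\sum_lB_lz_l$. Here $B_l=(I\otimes e_l^*)\Pi$ maps the slots $j,0$ to the slot $j$, and acts as the identity on the remaining slots. Since $\sum_lB_lB_l^*=\tr_0\Pi\le I$,
\[
\Big\|\sum_lB_lz_l\Big\|^2\le\sum_l\|z_l\|^2\le2^{-a}\|\phi\|^2 .
\]
This proves the claim.

Now set $R^0=T$. For $j=1,\dots,r$, apply the construction to $R^{j-1}$ and the slot $j$, and put $S^j=\Pi R^{j-1}$ and $R^j=R^{j-1}-S^j$. By \eqref{s1}, the hypothesis is preserved at each step. For each $j$ we have $R^r=R^j-\sum_{k>j}S^k$, so $|R^r|_{j0}\le r$ by \eqref{s1} and \eqref{s2}. Take $T^1=S^1+R^r$, and $T^j=S^j$ for $j\ge2$.
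\end{proof}

Let $T(g)$ denote the contraction of $T$ with a vector $g$ in slot $0$, and let $\Sym$ denote symmetrization. The second lemma removes one slot, while keeping control of all slots but one.

\begin{lemma}\label{step}
Let $2\le r<m$ and $p\ge1$ be integers, and suppose that $|T|_i\le\kappa$ for $1\le i\le r$. Let $g$ be a standard Gaussian vector. There is a tensor $T'$ with slots $0,\dots,r-1$, depending measurably on $(T,g)$, such that
\begin{gather*}
|T'|_i\le3\sqrt p\,m^2\kappa\qquad(1\le i\le r-1),\\
\big(\E\|\Sym(T(g)-T')\|^2\big)^{1/2}\le4\sqrt p\,m^{5/2}e^{-p/2}\kappa .
\end{gather*}
\end{lemma}

\begin{proof}
We may assume $\kappa=1$. Decompose $T$ by Lemma \ref{split}, fix $j$, and put $G^j=T^j(g)$. This tensor has the slots $1,\dots,r$. For $i\ne j$ and $a\ge0$, consider the Gaussian matrix
\[
Y=2^{a/2}(P_a^iG^j)_{\{i\}}=\sum_lg_lY_l .
\]
We have $\|\sum Y_lY_l^*\|_{\op}\le|T^j|_i^2\le m^2$ and $\|\sum Y_l^*Y_l\|_{\op}\le|T^j|_{i0}^2\le m^2$. Let $Q_{i,a}$ be the spectral projection of $YY^*$ for the interval $(2ep\,m^2,\infty)$. By \eqref{nck},
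\[
\E\|Q_{i,a}Y\|^2\le(2ep\,m^2)^{1-p}\,\E\tr(YY^*)^p\le2ep\,e^{-p}\sum_l\|Y_l\|^2 .
\]
Let $Q_i=\sum_aQ_{i,a}$, acting on slot $i$. Multiplying by $2^{-a}$ and summing over $a$, we get
\[
\E\|Q_iG^j\|^2\le2ep\,e^{-p}\|T^j\|^2\le4ep\,m^2e^{-p}.
\]

The projections $Q_i$ act on different slots, so they commute. Hence $\widetilde G^j=\prod_{i\ne j}(I-Q_i)G^j$ satisfies
\[
|\widetilde G^j|_i\le\sqrt{2ep}\,m\quad(i\ne j),\qquad\E\|G^j-\widetilde G^j\|^2\le4ep\,m^3e^{-p}.
\]
Renumber the slots of $\widetilde G^j$ so that $j$ becomes $0$ and the others become $1,\dots,r-1$. This does not change its symmetrization. Let $T'$ be the sum over $j$ of the renumbered tensors. Both bounds follow from the triangle inequality. All steps use only spectral projections, which are Borel functions of the data.
\end{proof}

The third lemma is where convexity will enter. It shows that a single controlled slot is enough when we pair with a positive semidefinite matrix.

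\begin{lemma}\label{last}
Let $M\in V\otimes V$ be a random tensor with $|M|_1\le\kappa$, and let $A$ be a random positive semidefinite matrix, arbitrarily dependent on $M$. Then
\[
|\E\langle M,A\rangle|\le3\kappa\,\|\E A\|^{1/2}\,(\E\|A\|)^{1/2}.
\]
\end{lemma}

\begin{proof}
Regard $M$ as a matrix with rows indexed by slot $1$, so that $\|P_aM\|_{\op}\le2^{-a/2}\kappa$. Let $D=\sum_a2^{-a/2}P_a$, and let $D^{-1}$ be its inverse on $V$. The matrix $D$ is deterministic and $\|D\|^2\le2$. By \eqref{dims},
\begin{align*}
\|M^*D^{-1}M\|^2&=\sum_{a,b}2^{(a+b)/2}\|P_aMM^*P_b\|^2\le\kappa^4\sum_{a,b}2^{-(a+b)/2}\min\{n_a,n_b\}\\
&\le2\kappa^4\sum_a2^{-a}n_a\sum_{d\ge0}2^{-d/2}\le16\kappa^4 .
\end{align*}
Therefore
\[
|\langle M,A\rangle|=\big|\langle D^{-1/2}MA^{1/2},D^{1/2}A^{1/2}\rangle\big|\le(4\kappa^2\|A\|)^{1/2}(\tr DA)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality and note that $\E\tr DA\le\sqrt2\,\|\E A\|$.
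\end{proof}

\subsection{\bf Superconcentration of convex functions}

We can now control all Hermite coefficients of moderate order by the second one.

\begin{proposition}\label{levels}
Let $f$ and $\varepsilon$ be as in Theorem \ref{t3}. For all integers $m\ge3$ and $p\ge1$,
\begin{equation}\label{levelm}
\|\E\nabla^mf\|\le\big(3\sqrt p\,m^{5/2}\big)^m\big(\sqrt\varepsilon+e^{-p/2}\big).
\end{equation}
In particular,
\begin{equation}\label{low}
\|\E\nabla^mf\|\le4\varepsilon^{1/4}\qquad\text{for }2\le m\le m_0:=\frac1{20\,\omega(\varepsilon)} .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\E\nabla^mf\neq0$. Let $T=\E\nabla^mf/\|\E\nabla^mf\|$, a symmetric tensor. The matrix $\Sigma=T_{\{i\}}T_{\{i\}}^*$ does not depend on $i$ and has trace $1$. Let $V_a$ be its spectral subspace for $(2^{-a-1},2^{-a}]$. Then \eqref{dims} holds, $T\in V^{\otimes m}$, and $|T|_i\le1$ for all $i\ge1$.

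Let $g_1,\dots,g_m$ be independent standard Gaussian vectors. For $1\le t\le m$ put
\[
f_t(y)=\E f\big(y+\sqrt{t/m}\,Z\big),\qquad y_t=m^{-1/2}\sum_{s>t}g_s,\qquad F_t=\nabla^tf_t(y_t).
\]
Then $F_t$ is a symmetric tensor of order $t$, and $F_m=\E\nabla^mf$. Gaussian integration by parts gives, for $t\ge2$,
\begin{equation}\label{ibp}
F_t=\sqrt m\,\E\big[g_t\otimes F_{t-1}\,\big|\,g_{t+1},\dots,g_m\big].
\end{equation}
We have $\E\|F_1\|^2\le1$ by Jensen's inequality. So Bessel's inequality and \eqref{ibp} yield $\E\|F_t\|^2\le m^{t-1}$.

Set $T_m=T$. For $t=m,\dots,3$, let $T_{t-1}$ be the tensor that Lemma \ref{step} produces from $T_t$ and $g_t$. Then $T_t$ has order $t$, it depends only on $g_{t+1},\dots,g_m$, and
\[
|T_t|_i\le\kappa_t:=(3\sqrt p\,m^2)^{m-t}\qquad(1\le i\le t-1).
\]
Let $J_t=\E\langle T_t,F_t\rangle$, so that $J_m=\|\E\nabla^mf\|$. By \eqref{ibp}, $J_t=\sqrt m\,\E\langle T_t(g_t),F_{t-1}\rangle$. Since $F_{t-1}$ is symmetric, Lemma \ref{step} shows that
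\[
|J_t-\sqrt m\,J_{t-1}|\le\sqrt m\cdot4\sqrt p\,m^{5/2}e^{-p/2}\kappa_t\cdot m^{(t-2)/2}.
\]

As $f$ is convex, $F_2$ is positive semidefinite. Moreover $\E F_2=\E\nabla^2f$ and $\E\|F_2\|\le\sqrt m$. Lemma \ref{last} gives $|J_2|\le3\kappa_2m^{1/4}\sqrt\varepsilon$. Altogether,
\[
J_m\le3\kappa_2\,m^{m/2}\sqrt\varepsilon+4\sqrt p\,\kappa_3\,m^{m/2+3}e^{-p/2},
\]
which implies \eqref{levelm}.

The case $m=2$ of \eqref{low} is trivial. For $3\le m\le m_0=\ell/(20\log\ell)$, take $p=\lceil\ell\rceil$. Then $e^{-p/2}\le\sqrt\varepsilon$ and $3\sqrt p\,m^{5/2}\le\ell^5$. Finally $\ell^{5m}\le e^{\ell/4}\le2\varepsilon^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $\sum mq_m\le1$. By \eqref{herm} and \eqref{low},
\[
\Var f\le|\E\nabla f|^2+16\sqrt\varepsilon\sum_{m\ge2}\frac1{m!}+\frac1{m_0}\le|\E\nabla f|^2+C\omega(\varepsilon).\qedhere
\]
\end{proof}

\subsection{\bf Proof of Theorem \ref{t2}}

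Apply Theorem \ref{t3} to $f=\psi_\mu$ with $\varepsilon=\alpha$. This gives $\sigma^2\le\alpha^2+C\omega(\alpha)\le C\omega(\alpha)$, and (i) follows from Theorem \ref{t1}(i).

For (ii), note that $\alpha=\E[\psi(Z)\xi]$, where
\[
\xi=\alpha^{-1}\big(\langle b_\mu,Z\rangle+\langle A_\mu Z,Z\rangle-\tr A_\mu\big).
\]
Diagonalizing $A_\mu$, one finds that $\E e^{s\xi}\le e^{2s^2}$ for $|s|\le1/4$. Lemma \ref{trunc} then gives $\alpha\le C\delta\log(e/\delta)$. If $\tau=|\mu|>2$, this and \eqref{delta} imply $\alpha\le C\tau^{-1}\log^2\tau$. Hence $\tau\le C\alpha^{-1}\log^2(e/\alpha)$. For $\tau\le2$ there is nothing to prove.

Finally, (b) implies (a) by (i), and (a) implies (b) by (ii).\hfill$\square$

\subsection{\bf Examples and consequences}

The quantity $\alpha(\mu)$ can often be estimated without knowing the transport map.

\begin{corollary}\label{disc}
Let $\mu$ be admissible and supported on $N$ points, and let $\lambda$ be the largest eigenvalue of $\int u\otimes u\,d\bar\mu$. Then $\alpha(\mu)^2\le\lambda(1+2\log N)$. In particular, if $\lambda\log N\to0$ along a sequence of such measures, then every fixed mass is eventually attainable.
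\end{corollary}

\begin{proof}
Clearly $|b_\mu|^2\le\lambda$. Let $U=\nabla\psi(Z)$. By Jensen's inequality, $|\E[Z|E]|^2\le2\log(1/\Pp(E))$ for every event $E$ of positive probability. So $\E|\E[Z|U]|^2\le2\log N$, and
\[
\|A_\mu\|^2=\E\langle A_\mu U,\E[Z|U]\rangle\le\sqrt\lambda\,\|A_\mu\|\sqrt{2\log N}.\qedhere
\]
\end{proof}

For isotropic measures $\lambda=1/n$, and the condition reads $N=e^{o(n)}$. This cannot be relaxed to $N\le 2^n$. The uniform measure on $\{\pm n^{-1/2}\}^n$ has $\psi=n^{-1/2}\sum|x_i|-\mathrm{const}$ and $\alpha=\sqrt{2/\pi}$, so only bounded masses are attainable for it.

\medskip
\noindent{\bf Sharpness of Theorem \ref{t2}(i).} Let $\bar\mu$ be uniform on $\{\pm e_1,\dots,\pm e_n\}$. Then $\psi=\|x\|_\infty-\E\|Z\|_\infty$ and $\alpha=\E\|Z\|_\infty/\sqrt n$, so $\ell$ has order $\log n$. Every solution is a polytope with $2n$ facets. By an estimate of Nazarov (see \cite{KOS}), its Gaussian perimeter is at most $\sqrt{2\log(2n)}+2\le C\sqrt\ell$. Thus only the factor $\sqrt{\log\ell}$ can be lost in (i). Since $\Var\|Z\|_\infty$ has order $1/\log n$, only the factor $\log\ell$ can be lost in Theorem \ref{t3}.

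\medskip
\noindent{\bf Sharpness of Theorem \ref{t2}(ii).} Nazarov's bodies \cite{Naz} contain the centered ball of radius $cn^{1/4}$, and $\mu=S_{\gamma_n,K}$ has mass at least $cn^{1/4}$. Applying \eqref{mink} and Lemma \ref{level} to $L_2$ shows that $w(\mu)\ge cn^{1/4}$ for large $n$. Hence $\alpha\ge\tr A_\mu/\sqrt n\ge cn^{-1/4}$. So $|\mu|\ge c/\alpha$, while $|\mu|\to\infty$.

\medskip
We close with the counterpart of Theorem \ref{t3} for sets.

\begin{corollary}\label{sets}
Let $K$ be a convex body and $D=-\log\gamma_n(K)$. Let $\nu$ be $\gamma_n$ conditioned on $K$, with mean $b$ and covariance $\Sigma$. If $\|I-\Sigma\|\le\varepsilon\sqrt{2D}$, where $0<\varepsilon\le1$, then
\[
W_2^2(\nu,\gamma_n)\le|b|^2+CD\,\omega(\varepsilon).
\]
\end{corollary}

\begin{proof}
Write the Brenier map from $\gamma_n$ to $\nu$ as $x-\nabla u(x)$. By Caffarelli's contraction theorem \cite{Caf}, $0\le\nabla^2u\le I$; in particular $u$ is convex. The Poincar\'e inequality gives $\Sigma\le\E(I-\nabla^2u)^2\le I-\E\nabla^2u$. Hence $\|\E\nabla^2u\|\le\|I-\Sigma\|$.

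Almost everywhere we have the Monge--Amp\`ere equation
\[
\det(I-\nabla^2u)\,e^{-|x-\nabla u|^2/2}=e^{-D}e^{-|x|^2/2}.
\]
Take logarithms and integrate against $\gamma_n$. Using $-\log(1-t)-t\ge t^2/2$ and \eqref{herm}, we obtain
\[
D=\tfrac12\E|\nabla u|^2+\E\big[-\log\det(I-\nabla^2u)-\Delta u\big]\ge\tfrac12\sum_mm^2q_m(u).
\]
So \eqref{low} applies to $u/\sqrt{2D}$, and
\[
W_2^2(\nu,\gamma_n)=\sum_mmq_m(u)\le|b|^2+CD\sqrt\varepsilon+2D/m_0 .\qedhere
\]
\end{proof}

Let $Z_\rho$ be a copy of $Z$ with correlation $\rho\in(0,1)$. The function $x\mapsto\Pp(Z_\rho\in K\,|\,Z=x)$ is $(1-\rho^2)^{-1/2}$-Lipschitz, and therefore
\[
\Pp(Z\in K,\ Z_\rho\in K)-\gamma_n(K)^2\le(1-\rho^2)^{-1/2}\,W_2(\nu,\gamma_n).
\]
Consider a sequence of convex bodies with measure bounded away from $0$ and $1$. It is called noise sensitive if the left side tends to $0$ for each $\rho$. By Corollary \ref{sets}, this holds whenever $|b|+\|I-\Sigma\|\to0$. The converse follows from the Hermite expansion of the indicator of $K$. Thus two moments also characterize the noise sensitivity of convex sets.

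\end{document}
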